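# The square lattice Ising model on the rectangle: boundary fields, a symmetric determinant, and the absence of a product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hucht expressed the partition function of the anisotropic Ising model on the open $L\times M$ rectangle, for even $M$, as a Hankel determinant of order $M/2$. We extend this representation to all sizes and to boundary fields. With four independent fields, the squared partition function is a bordered block Hankel determinant. If two opposite fields agree, the partition function itself is a bordered scalar Hankel determinant. For the open rectangle with even sides we derive a determinant of order $L+M$ that is symmetric under exchange of the two directions. Finally, we show that the open rectangle has no closed product formula of the usual kinds. Its partition function is an irreducible polynomial whenever $LM$ is even, and every factorization into exponential sums in $L$ contains a factor with at least $\binom{M}{\lfloor M/2\rfloor}$ terms.

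## 1. Introduction

On the torus [1,2] and on the cylinder [3,4], translation invariance separates the Fourier modes of the square lattice Ising model. The partition function is then a product over modes, or a sum of a few such products. On the rectangle the modes are mixed by the boundaries. Baxter [5] and Hucht [6] treated open boundary conditions (BCs) and arrived at determinants, while rectangles with fixed boundary spins were studied numerically at criticality [8].

In [7], Hucht reduced the open rectangle with even $M$ to a Hankel determinant. His discussion raises three structural questions. Does the representation extend to other BCs? Is there a formula, presumably of order $L+M$, that treats both directions alike? Can the determinant be evaluated as a closed product, as is possible for certain elliptic determinants [9]?

The present work gives

1. Hankel representations for all sizes and four independent boundary fields (Theorems 1 and 2),
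2. the symmetric determinant of order $L+M$ for even $L$ and $M$ (Theorem 3), and
3. a negative answer to the product question, in two precise forms (Theorems 4 and 5).

We use the spinor formulation of [2,5], and the splitting into mirror sectors follows [6,7]. Elliptic functions are not needed.

### 1.1 The model

Consider the grid with sites $(\ell,m)$, $1\le\ell\le L$, $1\le m\le M$, where $L,M\ge2$. Horizontal edges in row $m$ have weight $x_m$, and vertical edges in column $\ell$ have weight $y_\ell$. In the interior we set $x_m=x$ and $y_\ell=y$, while $x_1,x_M,y_1,y_L$ are arbitrary. Our object is the sum over subgraphs with all degrees even,

$$\mathcal Z\equiv\sum_{G\ \mathrm{even}}\ \prod_{e\in G}\mathrm{weight}(e).\tag{1.1}$$

It describes two Ising systems. With weights $\tanh K_e$, the open $L\times M$ model with arbitrary surface couplings has the partition function $2^{LM}\prod_e\cosh K_e\,\mathcal Z$.

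Alternatively, put spins on the $(L-1)\times(M-1)$ faces, with couplings $K^{\leftrightarrow},K^{\updownarrow}$ and fields $h_{\rm b},h_{\rm t},h_{\rm l},h_{\rm r}$ along the four sides. By the domain wall expansion, the partition function is $\mathcal Z$ times the Boltzmann weight of the all-plus state, where

$$(x,y;\,x_1,x_M,y_1,y_L)=\big(e^{-2K^{\updownarrow}},e^{-2K^{\leftrightarrow}};\,e^{-2h_{\rm b}},e^{-2h_{\rm t}},e^{-2h_{\rm l}},e^{-2h_{\rm r}}\big).\tag{1.2}$$

This includes all combinations of free, plus and minus sides.

The *homogeneous* case $x_1=x_M=x$, $y_1=y_L=y$ is the model of [7], and we denote it by $\mathcal Z_{L,M}$. The *swap* exchanges rows and columns. We write $a^*\equiv(1-a)/(1+a)$ and $n\equiv\lfloor M/2\rfloor$.

The determinant formulas are derived for weights in $(0,1)$. They are identities between rational functions of the weights, so they hold in general. At exceptional values, such as $h=0$, a limit is understood.

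### 1.2 Starting point

Record the horizontal edges between two columns by the occupation numbers of fermions $c_1,\dots,c_M$. Then

$$\mathcal Z=\langle0|U(y_L)\,D\,U(y_{L-1})\cdots D\,U(y_1)|0\rangle,$$

with $D=\prod_m x_m^{c_m^\dagger c_m}$ and $U(y)=\prod_{m<M}[1+y(c_m^\dagger-c_m)(c^\dagger_{m+1}+c_{m+1})]$.

These operators act by conjugation on the linear forms $\sum_m(p_mc_m+q_mc_m^\dagger)$. Introduce the coordinates $E_m=(p_m+q_m)/\sqrt2$ and $O_m=(p_m-q_m)/\sqrt2$. Let $\Gamma$ be the symmetric matrix that exchanges $O_m$ and $E_{m+1}$ for $1\le m<M$, and annihilates the directions $E_1$ and $O_M$. Then $U(y)$ and $D$ act as

$$\mathbf A(y)=(1-y\Gamma)(1+y\Gamma)^{-1},\qquad \mathbf B:(p_m,q_m)\mapsto(p_m/x_m,\;x_mq_m).$$

We use the following standard fact [10]; compare [5, (2.35)]. If $g$ is a product of exponentials of traceless quadratic forms in the fermions, and $\mathcal G$ is its action on linear forms, then $\langle0|g|0\rangle^2=\det\mathcal G_{pp}$. Here $\mathcal G_{pp}$ is the block on the $p$ coordinates.

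Each factor of $U(y)$ is such an exponential times $(1-y^2)^{1/2}$, and each factor of $D$ is one times $x_m^{1/2}$. Hence

$$\mathcal Z^2=\prod_m x_m^{L-1}\prod_\ell(1-y_\ell^2)^{M-1}\det\mathcal G_{pp},\qquad \mathcal G=\mathbf A(y_L)\,\mathbf B\,\mathbf T^{L-2}\mathbf A(y_1),\tag{1.3}$$

with transfer matrix $\mathbf T\equiv\mathbf A\mathbf B$ and $\mathbf A\equiv\mathbf A(y)$.

### 1.3 The Onsager dispersion relation

Write an eigenvector of $\mathbf T$ as $\xi=(1-y\Gamma)\eta$. From now on, $E_m$ and $O_m$ denote the components of $\eta$. The equation $\mathbf T\xi=\lambda\xi$ becomes

$$\begin{aligned}y(1+\lambda x_m)(O_{m-1}+E_{m+1})&=(1-\lambda x_m)(E_m+O_m),\\ y(\lambda+x_m)(O_{m-1}-E_{m+1})&=(x_m-\lambda)(E_m-O_m),\end{aligned}\tag{1.4}$$

with $O_0=E_{M+1}=0$. Setting $\omega\equiv\lambda+\lambda^{-1}$ and $\delta\equiv\lambda-\lambda^{-1}$, we solve for the next pair of components:

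$$\begin{pmatrix}O_m\\E_{m+1}\end{pmatrix}=\mathbf Y_m\begin{pmatrix}O_{m-1}\\E_m\end{pmatrix},\quad \mathbf Y_m\equiv\frac1{1-x_m^2}\begin{pmatrix}y(1+x_m^2+x_m\omega)&x_m\delta\\-x_m\delta&(1+x_m^2-x_m\omega)/y\end{pmatrix}.\tag{1.5}$$

The bulk matrix $\mathbf Y$ has determinant one, and its trace $\chi$ obeys Onsager's relation

$$x(1-y^2)\,\omega+y(1-x^2)\,\chi=(1+x^2)(1+y^2).\tag{1.6}$$

In rows of weight $x$ we define

$$f_m\equiv\frac{E_m+O_m}{1+x\lambda}=\frac{y(\lambda+x)O_{m-1}+(\lambda-x)E_m}{(1-x^2)\lambda}.\tag{1.7}$$

By the Cayley–Hamilton theorem, three consecutive rows of weight $x$ satisfy

$$f_{m+1}+f_{m-1}=\chi f_m.\tag{1.8}$$

The same holds for every other fixed linear form in $(O_{m-1},E_m)$.

## 2. Spectral decomposition

### 2.1 The characteristic polynomial

For arbitrary $\lambda$, let $\eta$ be the solution of (1.5) with $O_0=0$ and $E_1=y(x_1^{-1}-x_1)$. Let $\tilde\eta$ be the solution with $\tilde E_{M+1}=0$ and $\tilde O_M=y(x_M^{-1}-x_M)$. A tilde marks quantities formed with $\tilde\eta$. The eigenvalues of $\mathbf T$ are the zeroes of

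$$W(\lambda)\equiv-\tilde O_ME_{M+1}=\big(y\delta,\ \omega-x_M-x_M^{-1}\big)\,\mathbf Y^{M-2}\begin{pmatrix}y\delta\\x_1+x_1^{-1}-\omega\end{pmatrix}.\tag{2.1}$$

Since $\mathbf A$ and $\mathbf B$ are positive definite, $\mathbf T$ is diagonalizable with positive spectrum. An eigenvector is determined by $E_1$, so all $2M$ eigenvalues are simple.

Put $\theta\equiv(1+y\Gamma)\eta$, and let $e$ be the unit vector of the coordinate $O_M$. Only the condition $E_{M+1}=0$ can fail for $\eta$, and therefore

$$(\lambda\mathbf B^{-1}-\mathbf A)\theta=-yE_{M+1}(\lambda\mathbf B^{-1}+1)e .$$

Differentiate this equation at an eigenvalue and multiply by $\tilde\theta^\top$. As $\lambda\mathbf B^{-1}\tilde\theta=\mathbf A\tilde\theta$ and $\mathbf A\tilde\theta+\tilde\theta=2\tilde\eta$, we obtain

$$\tilde\theta^\top\mathbf B^{-1}\theta=-2yE_{M+1}'\tilde O_M=2yW'(\lambda).$$

The left side is nonzero because $\tilde\theta\propto\theta$. The left and right eigenvectors of $\mathbf T$ are $\theta$ and $\mathbf B^{-1}\theta$, so

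$$\mathbf B\,\mathbf T^{L-2}=\sum_{W(\lambda)=0}\lambda^{L-2}\,\frac{\theta\,\tilde\theta^\top}{2yW'(\lambda)}.\tag{2.2}$$

### 2.2 Boundary functions

For $w\in\{y_1,y_L\}$, define $u_m(w)$ as $(1-w^2)/\sqrt2$ times the $p_m$ component of $\mathbf A(w)\theta$. On the directions $E_1$ and $O_M$, the matrix $\mathbf A(w)(1+y\Gamma)$ is the identity. On the remaining directions it equals $(\alpha+\beta\Gamma)/(1-w^2)$, where

$$\alpha=1+w^2-2yw,\qquad\beta=y(1+w^2)-2w .$$

Together with the first line of (1.4), this gives

$$\begin{aligned}u_1(w)&=\tfrac12\big[\alpha O_1+\beta E_2+(1-w^2)E_1\big],\\ u_M(w)&=\tfrac12\big[\alpha E_M+\beta O_{M-1}+(1-w^2)O_M\big],\\ u_m(w)&=\rho(w)f_m\qquad(1<m<M),\end{aligned}\tag{2.3}$$

where

$$\rho(w)\equiv(1-yw)(1-w/y)+xw(y^{-1}-y)\lambda.\tag{2.4}$$

Thus the left and right fields enter all interior rows through one common factor, which is linear in $\lambda$. By (2.2),

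$$(1-y_1^2)(1-y_L^2)\,(\mathcal G_{pp})_{ij}=\sum_{W(\lambda)=0}\frac{\lambda^{L-2}\,u_i(y_L)\,\tilde u_j(y_1)}{yW'(\lambda)}.\tag{2.5}$$

## 3. Results

### 3.1 Four boundary fields

Order the rows and columns of (2.5) as $1,M,n+1,n,n+2,n-1,\dots$. By (1.8), $f_{n+1+k}$ equals $\chi^kf_{n+1}$, and $f_{n-k}$ equals $\chi^kf_n$, up to integer combinations of $\chi^jf_n$ and $\chi^jf_{n+1}$ with $j<k$. A unitriangular transformation therefore replaces the $u_m(w)$ by the first $M$ entries of

$$\mathbf u(w)\equiv\big(u_1,\ u_M,\ \rho f_{n+1},\ \rho f_n,\ \rho\chi f_{n+1},\ \rho\chi f_n,\ \rho\chi^2f_{n+1},\dots\big).$$

The same applies to $\tilde u_m$. Inserting this into (1.3) proves the first result.

**Theorem 1.** *For all $L,M\ge2$ and arbitrary $x_1,x_M,y_1,y_L$,*

$$\mathcal Z^2=\frac{(x_1x_Mx^{M-2})^{L-1}(1-y^2)^{(M-1)(L-2)}}{(1-y_1^2)(1-y_L^2)}\det\Bigg[\sum_{W(\lambda)=0}\frac{\lambda^{L-2}\,\mathbf u_i(y_L)\,\tilde{\mathbf u}_j(y_1)}{yW'(\lambda)}\Bigg]_{i,j=1}^M.\tag{3.1}$$

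*Apart from its first two rows and columns, this matrix is block Hankel with $2\times2$ blocks, the last of which are truncated for odd $M$.*

The blocks are the moments in $\chi$ of the symbol

$$\frac{\lambda^{L-2}\rho(y_1)\rho(y_L)}{yW(\lambda)}\begin{pmatrix}f_{n+1}\\f_n\end{pmatrix}\big(\tilde f_{n+1},\ \tilde f_n\big),$$

integrated around the zeroes of $W$.

### 3.2 Hankelization under mirror symmetry

Now let $x_1=x_M$. The mirror map $J:E_m\leftrightarrow O_{M+1-m}$ commutes with $\Gamma$ and $\mathbf B$, and $\tilde\eta=J\eta$. Let $V^\pm$ be its eigenspaces. On $V^-$, the vector $p$ is antisymmetric under $m\mapsto M+1-m$ and $q$ is symmetric. On $V^+$ the roles are reversed.

The matrices $\mathbf A(w)$ and $\mathbf B$ preserve the form $\sum_mp_mq_m$, while $J$ reverses its sign. Hence $V^+$ is dual to $V^-$, and the restrictions of $\mathcal G$ satisfy $\mathcal G^+=((\mathcal G^-)^{-1})^\top$ in dual bases. Jacobi's identity for complementary minors gives

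$$\det\mathcal G^+_{pp}=\det\big((\mathcal G^-)^{-1}\big)_{qq}=\det\mathcal G^-_{pp}\big/\det\mathcal G^-.\tag{3.2}$$

Put $\epsilon=1$ for even $M$ and $\epsilon=0$ for odd $M$. On $V^-$, the nonzero eigenvalues of $\Gamma$ come in pairs $\pm1$, except for an extra $-1$ from the central bond when $M$ is even. Thus

$$\det\mathbf A^-(w)=(w^*)^{-\epsilon},\qquad\det\mathbf B^-=x^{1-\epsilon}.\tag{3.3}$$

We can now take the square root in (1.3):

$$\mathcal Z=(x_1x^{n-1})^{L-1}\prod_{\ell=1}^L\varpi(y_\ell)\,\det\mathcal G^-_{pp},\qquad\varpi(w)\equiv\frac{(1-w^2)^n}{(1+w)^\epsilon}.\tag{3.4}$$

The sign is fixed by continuity from $y_\ell\to0$, as $\mathcal Z>0$.

We call the eigenvalues $\lambda_1,\dots,\lambda_M$ of $\mathbf T$ on $V^-$ the *odd eigenvalues*. They are the zeroes of $W$ with $O_M=-E_1$. By duality, the remaining eigenvalues are their inverses. Consequently, the numbers $\chi_\mu\equiv\chi(\lambda_\mu)$ are distinct.

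The entries of $\mathcal G^-_{pp}$ are $(\mathcal G_{pp})_{ij}-(\mathcal G_{pp})_{i,M+1-j}$, with $i,j\le n$. In (2.5), the difference $\tilde u_j-\tilde u_{M+1-j}$ equals $-2u_j$ at odd eigenvalues and vanishes at the others.

At an odd eigenvalue, $f_m$ is antisymmetric. So by (1.8), $f_{n-k}$ is $f_n$ times a monic polynomial of degree $k$ in $\chi$. We may therefore replace $u_1,\dots,u_n$ by the $n$ functions

$$\mathbf g(w)\equiv\big(u_1,\ \rho f_n,\ \rho\chi f_n,\dots,\rho\chi^{n-2}f_n\big).$$

**Theorem 2.** *For all $L,M\ge2$, $x_1=x_M$, and arbitrary $y_1,y_L$,*

$$\mathcal Z=\frac{(x_1x^{n-1})^{L-1}\varpi(y)^{L-2}}{[(1+y_1)(1+y_L)]^\epsilon}\det\Bigg[-2\sum_{\mu=1}^M\frac{\lambda^{L-2}\,\mathbf g_i(y_L)\,\mathbf g_j(y_1)}{yW'(\lambda)}\bigg|_{\lambda=\lambda_\mu}\Bigg]_{i,j=1}^{n}.\tag{3.5}$$

*Apart from its first row and column, this matrix is Hankel.*

The case $y_1=y_L$ with arbitrary $x_1,x_M$ follows by the swap.

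In the homogeneous case, $\rho=(1-y^2)x\lambda$. Moreover $u_1=\rho f_1$ by (1.4), so the border joins the Hankel pattern. With $\varpi\equiv\varpi(y)$,

$$\mathcal Z_{L,M}=x^n(x^n\varpi)^L\det\Bigg[\sum_{\mu=1}^M\nu_\mu\lambda_\mu^L\chi_\mu^{i+j}\Bigg]_{i,j=0}^{n-1},\qquad\nu_\mu\equiv-\frac{2f_n(\lambda_\mu)^2}{yW'(\lambda_\mu)}.\tag{3.6}$$

This is the Hankel representation of [7] in a different normalization, and it is valid for odd $M$ as well.

### 3.3 A swap-symmetric determinant

Consider the homogeneous model with $L=2l$ and $M=2n$. Since $\mathcal G=\mathbf T^L\mathbf B^{-1}$, equation (3.4) reads

$$\mathcal Z_{L,M}=(x^n\varpi)^L\det(\mathbf T^L)_{pp},\tag{3.7}$$

where $\mathbf T$ is restricted to $V^-$. For $2k$ nodes $s_i$ and two-component vectors $v_i$, written as rows, we use the determinant

$$\mathcal D\equiv\det\big(v_i,\ s_iv_i,\ \dots,\ s_i^{k-1}v_i\big)_{i=1}^{2k}.\tag{3.8}$$

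By (1.4) and (1.5), the eigenvector $\xi$ has the components

$$p_m=\sqrt2\,x\lambda f_m,\qquad q_m=\frac{\sqrt2}{1-x^2}\big[(1-x\lambda)E_m-y(1+x\lambda)O_{m-1}\big].$$

Both obey (1.8). At an odd eigenvalue, $p_{n+1+k}$ and $q_{n+1+k}$ are therefore $p_{n+1}$ and $q_{n+1}$ times monic polynomials of degree $k$ in $\chi$. As $O_n=-E_{n+1}$, the pair $(p_{n+1}/x,\,q_{n+1})$ is proportional to

$$v_\mu=(y^*\lambda_\mu-x,\ 1-xy^*\lambda_\mu).$$

Let $\mathcal D_\lambda$ be (3.8) for the data $(\chi_\mu,v_\mu)$. Up to a nonzero factor it is the determinant of the eigenvector matrix, so it does not vanish. Multiplying that matrix by $\mathbf T^L$ in the $p$ rows only, we find

$$\mathcal D_\lambda\det(\mathbf T^L)_{pp}=\det\big(\chi_\mu^k\lambda_\mu^Lv_{\mu,1},\ \chi_\mu^kv_{\mu,2}\big)_{\mu;\,0\le k<n}.\tag{3.9}$$

Next we absorb the powers of $\lambda_\mu$ into a polynomial matrix. The matrix

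$$\mathbf X(\chi)\equiv\frac1{1-y^2}\begin{pmatrix}(1+y^2-y\chi)/x&-y(\chi-2)\\y(\chi+2)&x(1+y^2+y\chi)\end{pmatrix}$$

has determinant one and trace $\omega$. Substitution of (1.6) shows that $\mathbf X(\chi_\mu)v_\mu=\lambda_\mu v_\mu$.

Write $\mathbf X^l=U_{l-1}(\omega)\mathbf X-U_{l-2}(\omega)$ with monic Chebyshev polynomials $U_k$. The first row of $\mathbf X^l$ and the second row of $\mathbf X^{-l}$ form the matrix

$$\mathbf R(\chi)=\begin{pmatrix}a&-(\chi-2)b\\-(\chi+2)b&a\end{pmatrix},\qquad a\equiv(\mathbf X^l)_{11},\quad b\equiv\frac{yU_{l-1}(\omega)}{1-y^2}.$$

It has degree $l$ in $\chi$. Its leading coefficient has determinant $\kappa^L/(1-x^2)$, where

$$\kappa\equiv\frac{d\omega}{d\chi}=-\frac{y(1-x^2)}{x(1-y^2)}.$$

By (3.3), $\prod_\mu\lambda_\mu=1/y^*$. Hence the right side of (3.9) is $(y^*)^{-l}$ times the determinant (3.8) for the data $(\chi_\mu,\mathbf R(\chi_\mu)v_\mu)$.

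The other direction now enters through the kernel of $\mathbf R$. For $\chi=\zeta+\zeta^{-1}$ and $v'=(1-\zeta,1+\zeta)$, direct multiplication gives

$$\mathbf R(\chi)v'=Q(\zeta)\,v',\qquad Q(\zeta)\equiv a+(\zeta-\zeta^{-1})b.\tag{3.10}$$

The odd eigenvalues satisfy $0=(O_n+E_{n+1})/E_1=(\mathbf Y^n)_{12}+(\mathbf Y^n)_{22}$. The swap turns this expression into $Q(\zeta)$. Thus the odd eigenvalues $\zeta_1,\dots,\zeta_L$ of the swapped model are zeroes of $Q$.

Let $\mathcal D_\zeta$ be (3.8) for the data $(\zeta_\ell+\zeta_\ell^{-1},v'_\ell)$. It is a nonzero multiple of the Vandermonde determinant of the $\zeta_\ell$. Let $\mathcal D_{\zeta\lambda}$ be (3.8) for all $L+M$ data together.

In $\mathcal D_{\zeta\lambda}$, replace the column pair $\chi^{l+k}v$ by $\chi^k\mathbf R(\chi)v$ for $0\le k<n$. This multiplies the determinant by $[\kappa^L/(1-x^2)]^n$. By (3.10), the new columns vanish in the $\zeta$ rows, so the matrix becomes block triangular. It follows that

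$$\det(\mathbf T^L)_{pp}=\frac{\kappa^{Ln}}{(y^*)^l(1-x^2)^n}\,\frac{\mathcal D_{\zeta\lambda}}{\mathcal D_\zeta\mathcal D_\lambda}.$$

Using (3.7) and $\varpi^2/y^*=(1-y^2)^{2n-1}$, we obtain

$$\mathcal Z_{L,M}=\frac{[y(1-x^2)]^{2ln}}{(1-x^2)^n(1-y^2)^l}\,\frac{\mathcal D_{\zeta\lambda}}{\mathcal D_\zeta\mathcal D_\lambda}.\tag{3.11}$$

The ratio of determinants is unchanged by rescaling individual vectors, by applying one invertible linear map to all vectors, and by shifting all nodes. Multiplying all nodes by $\gamma$ multiplies it by $\gamma^{2ln}$. We therefore take $s=y(1-x^2)\chi-\sigma$ as node variable, with $\sigma\equiv\frac12(1+x^2)(1+y^2)$. This absorbs the numerator in (3.11).

Up to rescaling, the map $(v_1,v_2)\mapsto(w_1,w_2)=\big(\frac{v_2-v_1}{1+x},\frac{v_2+v_1}{1-x}\big)$ sends the two kinds of vectors to $(1-y^*\lambda,1+y^*\lambda)$ and $(x^*\zeta,1)$. Finally, apply $(w_1,w_2)\mapsto(w_1-z_{\rm c}w_2,\ z_{\rm c}w_1+w_2)$, where $z_{\rm c}\equiv\sqrt2-1=z_{\rm c}^*$.

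**Theorem 3.** *Let $L$ and $M$ be even, and form the determinants (3.8) from*

$$\begin{aligned}s_\mu&=\sigma-x(1-y^2)(\lambda_\mu+\lambda_\mu^{-1}),&v_\mu&=(z_{\rm c}-y^*\lambda_\mu,\ 1+z_{\rm c}y^*\lambda_\mu),\\ s'_\ell&=y(1-x^2)(\zeta_\ell+\zeta_\ell^{-1})-\sigma,&v'_\ell&=(x^*\zeta_\ell-z_{\rm c},\ 1+z_{\rm c}x^*\zeta_\ell).\end{aligned}$$

*Then*

$$\mathcal Z_{L,M}=\frac{1}{(1-x^2)^{M/2}(1-y^2)^{L/2}}\;\frac{\mathcal D_{\zeta\lambda}}{\mathcal D_\zeta\,\mathcal D_\lambda}.\tag{3.12}$$

The swap exchanges the two lines of data, up to the signs of the nodes and of the first components. These signs do not affect the ratio, so (3.12) is manifestly symmetric. The denominators are Vandermonde determinants up to elementary factors.

For the isotropic square one has $\zeta_\mu=\lambda_\mu$. Adding and subtracting corresponding rows then splits $\mathcal D_{\zeta\lambda}$ into two determinants of order $M$.

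### 3.4 Irreducibility in the couplings

An even subgraph has even numbers of horizontal and of vertical edges, so $\mathcal Z_{L,M}$ is a polynomial in $x^2$ and $y^2$. We analyze it with the Newton polygon method of Ostrowski, see [11]. The method rests on the fact that the Newton polytope of a product is the Minkowski sum of those of its factors.

**Theorem 4.** *If $LM$ is even, then $\mathcal Z_{L,M}$ is irreducible in $\mathbb C[x^2,y^2]$.*

*Proof.* By the swap we may take $M=2n$. Put $l=\lfloor L/2\rfloor$. Appendix A shows that the Newton polygon, in the exponents of $(x^2,y^2)$, has these properties:

1. An edge runs from the origin to $P=n(L-1,1)$, where the first coordinate is maximal.
2. An edge runs from the origin to $l(1,M-1)$, where the second coordinate is maximal.
3. The boundary contains the segment from $P$ to $P+(l-1)(-1,M-1)$.

Suppose that $\mathcal Z_{L,M}=F_1F_2$. By properties 1 and 2, the polygon of $F_i$ has edges $a_i(L-1,1)$ and $b_i(1,M-1)$ at the origin, with integers $a_i,b_i\ge0$. Its width is $a_i(L-1)$ and its height is $b_i(M-1)$.

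Consider the edges of this polygon whose outer normal points to the right. Their vertical extents add up to $b_i(M-1)$. Let $r_i$ be the contribution of those that are not parallel to $(-1,M-1)$. Then $r_i\ge a_i$, and $r_i$ is a multiple of $M-1$. By property 3,

$$r_1+r_2\le l(M-1)-(l-1)(M-1)=M-1 .$$

Hence $r_i=0$ for one index $i$. Then $a_i=0$, so $F_i$ does not depend on $x$. It divides $\mathcal Z_{L,M}|_{x=0}=1$ and is therefore constant. ∎

### 3.5 Irreducibility in the length

Theorem 4 leaves room for products whose factors involve the eigenvalues, since these are algebraic functions of the weights. To exclude such products we fix $M$ and vary $L$, following Ritt's approach to exponential sums [12].

Let $\mathbb F$ be an algebraic closure of $\mathbb C(x,y)$. An *exponential sum with $N$ terms* is a sequence $\sum_{i=1}^N\pi_i(L)\alpha_i^L$, with distinct $\alpha_i\in\mathbb F\setminus\{0\}$ and nonzero polynomials $\pi_i$ over $\mathbb F$.

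The Cauchy–Binet formula turns (3.6) into

$$\mathcal Z_{L,M}=x^n(x^n\varpi)^L\sum_{|S|=n}\ \prod_{\substack{\mu<\mu'\\ \mu,\mu'\in S}}(\chi_\mu-\chi_{\mu'})^2\prod_{\mu\in S}\nu_\mu\lambda_\mu^L,\tag{3.13}$$

where $S\subset\{1,\dots,M\}$. Appendix B shows that all $\nu_\mu$ are nonzero and that the ratios $\lambda_\mu/\lambda_M$, $\mu<M$, are multiplicatively independent. So (3.13) has exactly $\binom Mn$ terms. No factorization can shorten it.

**Theorem 5.** *Let $M\ge3$. Suppose that*

$$\mathcal Z_{L,M}\,B_1(L)\cdots B_j(L)=C_1(L)\cdots C_k(L)$$

*for all $L$ in an infinite arithmetic progression, where the $B_i$ and $C_i$ are exponential sums without zeroes on that progression. Then some $C_i$ has at least $\binom M{\lfloor M/2\rfloor}$ terms.*

*Proof.* After passing to a subprogression, we may assume that the bases of all exponentials generate a torsion-free group $\mathsf G$. This can only reduce the number of terms in the $C_i$, and it merges no terms of (3.13). The sequences $L^r\alpha^L$ are linearly independent. Hence the identity holds in the Laurent polynomial ring $\mathbb F(L)[\mathsf G]$, which has unique factorization.

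In this ring, the support of $\mathcal Z_{L,M}$ is an affine copy of the vertex set of the hypersimplex

$$\Delta=\mathrm{conv}\{\mathbf 1_S:|S|=n\}.$$

This polytope has dimension $M-1\ge2$, and all its two-dimensional faces are triangles.

The part of $\mathcal Z_{L,M}$ on such a face is a unit times $1+c_1g_1+c_2g_2$, with independent $g_1,g_2\in\mathsf G$. This trinomial is irreducible. Indeed, a factorization would give one of $1+c_1X^r+c_2Y^r$ for some $r\ge1$, whereas that polynomial defines a smooth projective plane curve.

Now let $\mathcal Z_{L,M}=F_1F_2$. We argue as in Shephard's criterion for indecomposable polytopes [13]. Each triangle of $\Delta$ is the Minkowski sum of one face of the polytope of $F_1$ and one of $F_2$. By irreducibility of the trinomial, exactly one of these faces is a point.

Two triangles with a common edge must select the same factor. Any two triangles are connected by a chain of such adjacencies. So one factor contributes only a point to every edge of $\Delta$. Its polytope then has no edges, and this factor is a unit.

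Thus $\mathcal Z_{L,M}$ is prime and divides some $C_i$. The Newton polytope of this $C_i$ has $\Delta$ as a Minkowski summand, and so it has at least $\binom Mn$ vertices. ∎

In particular, there is no double product over the two spectra of the form

$$\mathcal Z_{L,M}=g_L\,c_M\,\alpha_M^L\prod_{\mu=1}^M\prod_{\ell=1}^L\phi_{M,\mu}(\zeta_\ell)\qquad\text{for all even }L,M.\tag{3.14}$$

Here $g_L,c_M,\alpha_M\in\mathbb F$ are arbitrary, the $\phi_{M,\mu}$ are rational functions over $\mathbb F$, and all factors are finite and nonzero. Products over pairs of eigenvalues of one direction are included in $g_L$ and $c_M$.

To see this, compare leading coefficients in (3.10), which gives

$$\prod_\ell(\zeta-\zeta_\ell)=(1+x)\kappa^{-l}\zeta^lQ(\zeta).$$

At $\zeta=0$ the product equals $1/x^*$. At any other fixed $\zeta$, the value $Q(\zeta)$ is linear in the entries of $\mathbf X^l$. In both cases the product is an exponential sum with at most two terms, and so is $\mathcal Z_{L,2}$. Dividing (3.14) for $M=4$ by the same formula for $M=2$ removes $g_L$ and contradicts Theorem 5.

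## 4. Discussion

The Hankel structure found in [7] persists for all sizes and in the presence of boundary fields. The top and bottom fields change the end vectors in the characteristic polynomial (2.1). The left and right fields multiply the symbol by the linear factors (2.4), and the corners contribute a border of fixed width. For even sizes, the open rectangle also has the symmetric representation (3.12), in which the two spectra appear side by side.

Theorems 4 and 5 show that these determinants do not collapse to finite products of polynomials or of shorter exponential sums. They do not conflict with the infinite products for the free energies in the thermodynamic limit [5]. Nor do they exclude factorizations at special couplings, such as the one for the isotropic square.

Three points are not settled here. If both pairs of opposite fields are unequal, our determinant represents $\mathcal Z^2$ rather than $\mathcal Z$. The symmetric formula has been derived for even $L$ and $M$ only. Polynomial irreducibility remains open when $L$ and $M$ are both odd, although Theorem 5 covers odd sizes.

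## Appendix A. The Newton polygon

Let $M=2n$ and $l=\lfloor L/2\rfloor$. Consider an even subgraph with $H$ horizontal and $V$ vertical edges. A *turn* is a site incident to exactly one horizontal edge of the subgraph, and hence to exactly one vertical edge.

Each maximal horizontal segment has two turns as its ends, and each vertical edge touches at most two turns. So there are at most $V$ such segments. Together with the swapped statement, this yields

$$H\le(L-1)V,\qquad V\le(M-1)H .$$

The number of vertical edges between two adjacent rows is even, so $V\le2l(M-1)$. Trivially, $H\le M(L-1)$.

Let $G_0$ consist of $n$ disjoint loops of width $L-1$ and height one. It attains equality in the first and the last of these four inequalities. The union of $l$ disjoint loops of width one and height $M-1$ attains equality in the other two. This proves properties 1 and 2.

Property 3 is empty for $l=1$, so let $L\ge4$. Let $H'=M(L-1)-H$ be the number of missing horizontal edges. Suppose that $k_1$ of them touch the first column and $k_2$ the last, and put $k=k_1+k_2$.

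An interior column that contains a vertical edge contains at least two turns. Each of these is an endpoint of a missing horizontal edge. Hence there are at most $H'-k/2$ such columns.

The first column has $M-k_1$ turns. It therefore contains $(M-k_1)/2$ disjoint vertical segments, and so at most $(M+k_1)/2$ edges. The last column is analogous. Altogether,

$$V\le(M-1)(H'-k/2)+M+k/2\le(M-1)H'+M .$$

Equality holds for $G_0$. It also holds for the symmetric difference of $G_0$ with the $l-1$ loops of height $M-1$ on the column pairs $(2,3),(4,5),\dots,(2l-2,2l-1)$. Each of these loops lowers $H$ by $2$ and raises $V$ by $2(M-1)$. This proves property 3.

## Appendix B. Amplitudes and independence of the eigenvalues

We work in the homogeneous model. If $\nu_\mu=0$ for weights in $(0,1)$, then $f_n=0$. By (1.8) and antisymmetry, all $f_m$ vanish. Since $f_1=y(\lambda-x)/(x\lambda)$, this forces $\lambda=x$. But then $E_2=0$ and $O_1=y\delta\ne0$, so $f_2\neq0$ by (1.7). This is a contradiction, and hence all $\nu_\mu$ are nonzero.

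For the independence, expand the eigenvalues in Puiseux series around $y=1$. We have $(1-y)\mathbf T\to2\Pi\mathbf B$, where $\Pi$ projects onto the eigenspace $\Gamma=-1$. In the basis formed by the normalized differences of the directions $O_m$ and $E_{m+1}$, the matrix $2\Pi\mathbf B\Pi$ is tridiagonal of order $M-1$. Its diagonal entries are $x^{-1}+x$ and its off-diagonal entries are $-(x^{-1}-x)/2$. Its eigenvalues are

$$\tau_\mu=\frac2x\Big(\sin^2\frac{\pi\mu}{2M}+x^2\cos^2\frac{\pi\mu}{2M}\Big),\qquad1\le\mu<M .$$

The spectrum of $\mathbf T$ consists of the numbers $\lambda_\mu^{\pm1}$. After relabelling, each $\lambda_\mu$ with $\mu<M$ therefore has the leading term $[\tau_\mu/(1-y)]^{\pm1}$.

Suppose that $\prod_\mu\lambda_\mu^{k_\mu}=1$, with integers satisfying $\sum_\mu k_\mu=0$. By (3.3), $\prod_\mu\lambda_\mu$ equals $x$ or $1/y^*$. Dividing by the $k_M$-th power of this product and comparing leading coefficients, we get

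$$\prod_{\mu<M}\tau_\mu^{\pm(k_\mu-k_M)}=\mathrm{const}\cdot x^r$$

for some integer $r$. The zeroes $x=\pm i\tan(\pi\mu/2M)$ of the $\tau_\mu$ are nonzero and distinct. Thus all $k_\mu$ equal $k_M$, and since their sum vanishes, they are all zero.

## References

[1] L. Onsager, Phys. Rev. **65**, 117 (1944).

[2] B. Kaufman, Phys. Rev. **76**, 1232 (1949).

[3] B. M. McCoy and T. T. Wu, *The Two-Dimensional Ising Model* (Harvard University Press, 1973).

[4] H. Hobrecht and A. Hucht, Anisotropic scaling of the two-dimensional Ising model II: surfaces and boundary fields, SciPost Phys. **8**, 032 (2020).

[5] R. J. Baxter, The bulk, surface and corner free energies of the square lattice Ising model, J. Phys. A **50**, 014001 (2017).

[6] A. Hucht, The square lattice Ising model on the rectangle I: finite systems, J. Phys. A **50**, 065201 (2017).

[7] A. Hucht, The square lattice Ising model on the rectangle III: Hankel and Toeplitz determinants, J. Phys. A **54**, 375201 (2021), arXiv:2103.10776.

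[8] X. Wu and N. Izmailyan, The critical 2-dimensional Ising model with fixed boundaries, arXiv:1409.6153.

[9] N. Iorgov and O. Lisovyy, Ising correlations and elliptic determinants, J. Stat. Phys. **143**, 33 (2011).

[10] R. Balian and E. Brézin, Nonunitary Bogoliubov transformations and extension of Wick's theorem, Nuovo Cimento B **64**, 37 (1969).

[11] S. Gao, Absolute irreducibility of polynomials via Newton polytopes, J. Algebra **237**, 501 (2001).

[12] J. F. Ritt, A factorization theory for functions $\sum a_ie^{\alpha_ix}$, Trans. Amer. Math. Soc. **29**, 584 (1927).

[13] G. C. Shephard, Decomposable convex polyhedra, Mathematika **10**, 89 (1963).
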